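\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\uf}{\mathsf{uf}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\popular}{\textsc{Popular Matching}}
\newcommand{\luf}{\textsc{Least Unpopularity Factor}}
\newcommand{\lc}{\textsc{Label Cover}}

\begin{document}

\title{Even Approximate Popularity in the Roommates Setting is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching has unpopularity factor at most $k$ if no other matching outvotes it by a ratio larger than $k$. Popular matchings are the case $k=1$. In the roommates setting with strict preferences, it is NP-complete to decide whether a popular matching exists, while a matching of factor $O(\log n)$ can always be found efficiently. We prove that it is NP-hard to distinguish instances that have a popular matching from instances in which every matching has factor at least $K$. This holds for every constant $K$, and even for $K=(\log\log n)^{\Omega(1)}$. Under quasi-polynomial reductions the gap grows to $(\log n)^{\Omega(1)}$. We also prove that the least unpopularity factor is NP-hard to approximate within $(1-\eps)\log_3 n$, so its approximability is $\Theta(\log n)$. Both results hold for complete preference lists.
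\end{abstract}

\section{Introduction}\label{sec:intro}

When people have to be paired up and each of them ranks the possible partners, two proposed matchings can be compared by an election. A matching that never loses such an election is called \emph{popular}. Outside bipartite graphs a popular matching may fail to exist, and it is hard to find when it does. It is then natural to settle for a matching that never loses badly. This paper shows that doing so does not make the problem tractable.

An \emph{instance} in the roommates setting is a graph $H$ on $n$ vertices in which every vertex strictly orders its neighbors. It is \emph{complete} if $H$ is a complete graph. A vertex compares two matchings by its partners in them, and considers being unmatched the worst outcome. Let $\vote(M',M)$ be the number of vertices that prefer $M'$ to $M$. The \emph{unpopularity factor} $\uf(M)$, introduced by McCutchen~\cite{McC}, is the least real $k\ge1$ such that
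\[
\vote(M',M)\le k\cdot\vote(M,M')\qquad\text{for every matching }M',
\]
and is $\infty$ if there is no such $k$. We normalize it to be at least $1$, so that $M$ is popular exactly when $\uf(M)=1$. Let $\uf(H)=\min_M\uf(M)$. The \popular\ problem asks whether $\uf(H)=1$. The \luf\ problem asks for a matching that attains $\uf(H)$.

\medskip\noindent
{\bf History of the problem and our results.}
Popular matchings go back to G\"ardenfors~\cite{Gar}. Gupta, Misra, Saurabh and Zehavi~\cite{GMSZ}, and independently Faenza, Kavitha, Powers and Zhang~\cite{FKPZ}, proved that \popular\ is NP-complete. Cseh and Kavitha~\cite{CK} extended this to complete instances with $n$ even.

On the approximation side, Huang and Kavitha~\cite{HK} gave a linear-time algorithm that finds a matching of factor $O(\log n)$ in any instance. They also constructed instances with $\uf(H)=\Omega(\log n)$, and proved that \luf\ is NP-hard to approximate within $4/3-\eps$. Counting the votes in the reduction of~\cite{GMSZ} gives a gap of $1$ versus $3/2$. To our knowledge, only small constant gaps of this kind were known. Our first result replaces them by an unbounded gap.

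\begin{theorem}\label{thm:main}
There is a constant $c>0$ for which the following hold on complete instances.
\begin{enumerate}
\item[(i)] It is NP-hard to distinguish instances that have a popular matching from instances with $\uf(H)\ge K$. Here $K>1$ may be any constant, or $K=(\log\log n)^c$.
\item[(ii)] Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$, no polynomial-time algorithm distinguishes instances that have a popular matching from instances with $\uf(H)\ge(\log n)^c$.
\end{enumerate}
\end{theorem}

The factor of a given matching can be computed in polynomial time~\cite{RI}. Hence, even when a popular matching is promised to exist, it is NP-hard to find a matching that receives $1\%$ of the votes cast in each of its elections. Our second result determines the approximability of the factor up to a constant.

\begin{theorem}\label{thm:log}
For every fixed $\eps\in(0,1)$, it is NP-hard to distinguish complete instances with $\uf(H)\le2$ from complete instances with $\uf(H)\ge(2-\eps)\log_3n$. In particular, \luf\ is NP-hard to approximate within $(1-\eps)\log_3 n$.
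\end{theorem}

Thus the algorithm of Huang and Kavitha has an asymptotically optimal approximation ratio unless $\mathrm P=\mathrm{NP}$. We do not prove the common strengthening of the two theorems, a gap of $1$ versus $\Omega(\log n)$, and we leave it open.

\medskip\noindent
{\bf Our method.}
In both reductions, a no-instance forces a long alternating path all of whose non-matching edges are blocking. One source of such paths is a ternary hierarchy of odd sets with cyclic preferences. This idea comes from the lower bound instances of~\cite{HK}. The difficulty is to switch the hierarchy off on yes-instances only.

For Theorem~\ref{thm:main}, the odd sets at the bottom of the hierarchy have special outgoing edges, called rungs, and a good matching must use many of them. We show that a family of rungs can be made compatible with popularity whenever it satisfies a linear identity for quadratic set functions. The building block is a triangle with cyclic preferences, as in~\cite{GMSZ}. A good matching then yields a short list of labels for every vertex of a \lc\ instance. This last step is the usual list decoding argument; see, e.g.,~\cite{AGH}.

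For Theorem~\ref{thm:log}, we place copies of a formula gadget at every node of the hierarchy. If the formula is unsatisfiable, each copy has leftover vertices, and these let the path descend one more level. Each level only triples the size, so the depth can be logarithmic. This proof does not use the PCP theorem.

\medskip\noindent
{\bf Related results.}
Matchings of factor at most $2$ are called \emph{quasi-popular}. Faenza and Kavitha~\cite{FK} showed that in bipartite graphs one can efficiently find a quasi-popular matching that costs no more than a cheapest popular matching, although finding the latter is NP-hard. By Theorem~\ref{thm:main}, there is no such result in the roommates setting for any constant factor, even without costs. Bhattacharya et al.~\cite{BHHKW} maintain matchings whose factor is bounded in terms of the maximum degree. Exponential-time algorithms for \popular\ appear in~\cite{Kav,KWY}.

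\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $uv$ for the edge $\{u,v\}$, and $M(v)$ for the partner of $v$ in $M$. Preference lists are written from best to worst. Where a set appears in a list, the order inside it is arbitrary. Indices in $\{0,1,2\}$ are taken modulo $3$. Both reductions produce complete instances with an even number of vertices. In such an instance every matching of finite factor is perfect, since two unmatched vertices could be paired without hurting anyone. Throughout this section, $M$ is a perfect matching.

\paragraph{Certificates of small unpopularity.}
For upper bounds we use dual certificates in the manner of~\cite{KMN,FK}, together with Edmonds' odd set variables~\cite{Edm}. Fix $k\ge1$. For an edge $e$ at a vertex $v$, let the \emph{weight} $w(v,e)$ be $0$ if $e\in M$, be $1$ if $v$ prefers $e$ to its edge in $M$, and be $-k$ otherwise. Given $\alpha:V(H)\to\{-1,0,1\}$, the \emph{surplus} of $v$ on $e$ is $\sigma(v,e)=\alpha(v)-w(v,e)$.

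\begin{definition}
A \emph{$k$-certificate} for $M$ consists of such a function $\alpha$ and a family $\mathcal B$ of disjoint vertex triples, each containing an edge of $M$, such that every edge $e=uv$ satisfies
\begin{equation}\label{eq:cert}
\sigma(u,e)+\sigma(v,e)+2\cdot\mathbf 1[e\text{ lies in a triple of }\mathcal B]\ge0,\qquad\text{with equality if }e\in M.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cert}
If $M$ has a $k$-certificate, then $\uf(M)\le k$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:cert} over $M$ gives $\sum_v\alpha(v)+2|\mathcal B|=0$. For a matching $M'$, the quantity $\vote(M',M)-k\cdot\vote(M,M')$ is the total weight on the edges of $M'$, plus $-k\le\alpha(v)$ for each vertex $v$ that $M'$ leaves unmatched. Each triple contains at most one edge of $M'$. So by \eqref{eq:cert} this quantity is at most $\sum_v\alpha(v)+2|\mathcal B|=0$.
\end{proof}

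\paragraph{Improving paths.}
An edge is \emph{blocking} if both its endpoints prefer it to their edges in $M$. An \emph{improving path of length $k\ge1$} is a path that alternates between $k$ blocking edges and $k-1$ edges of $M$. An \emph{improving cycle} is a cycle that alternates between blocking edges and edges of $M$.

\begin{observation}\label{obs:path}
If there is an improving path of length $k$, then $\uf(M)\ge k$. If there is an improving cycle, then $\uf(M)=\infty$.
\end{observation}

\begin{proof}
Insert the blocking edges into $M$, and remove the edges of $M$ that meet them. For a path, $2k$ vertices gain and at most two lose. For a cycle, nobody loses.
\end{proof}

An \emph{exit} of a vertex set $X$ is a vertex of $X$ that is matched outside $X$. The number of exits has the parity of $|X|$. A set of exits is \emph{linked in $X$} if every two of them are the ends of an improving path inside $X$. We call $X$ \emph{linked} if the set of all its exits is linked in $X$.

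\begin{lemma}\label{lem:forest}
Suppose $\uf(M)<\infty$. Let $X_1,\dots,X_t$ be disjoint vertex sets, and let $F\subseteq M$ be a set of edges, each joining two different sets. Suppose that for each $i$, the endpoints of $F$ in $X_i$ are linked in $X_i$. Then the multigraph with nodes $X_1,\dots,X_t$ and edge set $F$ is a forest.
\end{lemma}

\begin{proof}
A cycle of the multigraph, possibly of length two, enters and leaves each of its nodes at two distinct vertices. Joining these by improving paths inside the nodes gives an improving cycle.
\end{proof}

The next lemma lets an improving path descend one level of a ternary hierarchy.

\begin{lemma}\label{lem:descent}
Suppose $\uf(M)<\infty$. Let a vertex set $Q$ with a unique exit $z$ be partitioned into linked sets $Q_0,Q_1,Q_2,\Lambda$, where each $|Q_i|$ is odd and $|\Lambda|$ is even, possibly zero. Assume that
\begin{itemize}
\item[$(*)$] if $z\in Q_i$, then $z$ forms a blocking edge with every vertex of $Q_{i-1}$ that is matched outside $Q_{i-1}\cup Q_i$.
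\end{itemize}
Then some $Q_j$ has a unique exit $z'$, and there is an improving path from $z$ to $M(z')$ inside $Q\setminus Q_j$.
\end{lemma}

\begin{proof}
Let $F$ be the set of edges of $M$ between different parts. It forms a forest by Lemma~\ref{lem:forest}. The degree of a part that does not contain $z$ equals its number of exits. So a leaf that does not contain $z$ is a set $Q_j$ with a unique exit.

We first choose an endpoint $x$ of $F$. If the part of $z$ contains such an endpoint, let $x$ be one, and join $z$ to $x$ by an improving path inside that part. Otherwise the part of $z$ is isolated in the forest and has a unique exit, so it is some $Q_i$. The odd set $Q_{i-1}$ has an exit $x$. This exit is not matched into $Q_i$, so $zx$ is blocking by $(*)$.

Now leave the part of $x$ along the edge $xM(x)$, and walk through the forest without turning back until a leaf is reached. In both cases, no part that we enter contains $z$ or $x$. Crossing each intermediate part by an improving path gives the required path.
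\end{proof}

\section{Definition of \lc}\label{sec:lc}

\paragraph{Problem definition.}
The input of \lc\ is a bipartite multigraph $(V_1,V_2,E)$, a set of labels $\Omega=\{1,\dots,R\}$ with $R\ge2$, and a map $\pi_e:\Omega\to\Omega$ for every $e\in E$. A labeling $\lambda:V_1\cup V_2\to\Omega$ \emph{satisfies} the edge $e=(x,y)$, where $x\in V_1$ and $y\in V_2$, if $\pi_e(\lambda(x))=\lambda(y)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one labeling.

\paragraph{Hardness.}
We use two known reductions.

\begin{proposition}\label{prop:lc}
Given a $3$-CNF formula of size $m$ and $\delta\in(0,1/2)$, one can construct an instance of \lc\ whose value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise. This can be done with either of the following bounds, in time polynomial in those bounds:
\begin{enumerate}
\item[(a)] $|E|\le m^{O(\log(1/\delta))}$ and $R\le(1/\delta)^{O(1)}$ \emph{(the PCP theorem and parallel repetition~\cite{ALMSS,AS,Raz});}
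\item[(b)] $|E|\le(m/\delta)^{O(1)}$ and $R\le2^{(1/\delta)^{O(1)}}$ \emph{(Moshkovitz and Raz~\cite{MR}).}
\end{enumerate}
\end{proposition}

\section{Reducing \lc\ to \popular}\label{sec:reduction}

In this section and the next we prove the following lemma, from which Theorem~\ref{thm:main} will follow.

\begin{lemma}\label{lem:reduction}
Given an instance of \lc\ and an integer $K\ge2$, one can construct in time $(|E|\cdot2^{R^5+RK})^{O(1)}$ a complete instance $H$ with the following properties. If the value is $1$, then $H$ has a popular matching. If the value is less than $2^{-16}K^{-2}$, then $\uf(H)\ge K$.
\end{lemma}

A \emph{step} is a pair $s=(U,W)$ with $U\subseteq W\subseteq\Omega$. For $\omega\in\Omega$, let
\[
\tau_s(\omega)=\begin{cases}+1&\text{if }\omega\in U,\\ \phantom{+}0&\text{if }\omega\in W\setminus U,\\ -1&\text{if }\omega\notin W.\end{cases}
\]
Let $\mathcal T$ be the family of subsets of $\Omega$ of size one or two, and let $(\ee_T)_{T\in\mathcal T}$ be the standard basis of $\Z^{\mathcal T}$. For $A\subseteq\Omega$ and a step $s=(U,W)$, put
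\[
\chi(A)=\sum_{T\in\mathcal T,\ T\subseteq A}\ee_T,\qquad\partial s=\chi(W)-\chi(U).
\]
If $X$ is the disjoint union of $X_0,X_1,X_2$, then
\begin{equation}\label{eq:quad}
\chi(X)=\sum_{i=0}^2\bigl(\chi(X_i\cup X_{i+1})-\chi(X_{i+1})\bigr).
\end{equation}
Indeed, a set $T\in\mathcal T$ inside one $X_i$ is counted $2-1$ times on the right, and a set $T\subseteq X$ that meets two of them is counted once.

\subsection{Pieces and Links}

A \emph{piece} is a small graph with dangling \emph{half-edges}, each labeled by a step. Half-edges appear in preference lists just as edges do. Every piece has a \emph{sign} $\rho\in\{+1,-1\}$. There are two kinds of pieces, both with an odd number of vertices.

\paragraph{Chain piece.}
Let $\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_q=\Omega$ with $1\le q\le3$. The piece is a single vertex with half-edges labeled $(A_0,A_1),\dots,(A_{q-1},A_q)$. It ranks them in this order if $\rho=+1$, and in the reverse order if $\rho=-1$.

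\paragraph{Triangle piece.}
Let $X_0,X_1,X_2\subseteq\Omega$ be disjoint, with union $X$. The piece consists of a triangle $t_0t_1t_2$ and a path $t_0fg$. Each $t_i$ has a half-edge $h_i$ labeled $(X_{i+1},X_i\cup X_{i+1})$, and $g$ has a half-edge $h$ labeled $(X,\Omega)$. The preference lists are as follows.
\[
\begin{array}{c|l|l}
&\rho=+1&\rho=-1\\\hline
t_0&t_1,\ f,\ t_2,\ h_0&t_1,\ h_0,\ t_2,\ f\\
t_1&t_2,\ t_0,\ h_1&t_2,\ h_1,\ t_0\\
t_2&t_0,\ t_1,\ h_2&t_0,\ h_2,\ t_1\\
f&g,\ t_0&t_0,\ g\\
g&f,\ h&h,\ f
\end{array}
\]

\paragraph{Link.}
Take a half-edge at a vertex $u$ of a positive piece and a half-edge at a vertex $v$ of a negative piece, both labeled by the same step. To \emph{link} them, we add four new vertices and the path
\[
u-a-z-p-b-v .
\]
The edges $ua$ and $bv$ take the places of the two half-edges. Each of $a,z,p,b$ prefers its left neighbor on this path to its right neighbor.

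\paragraph{Intuition.}
For each label $\omega$, every piece has an intended matching that uses exactly the half-edges with $\tau_s(\omega)=0$. In the corresponding certificate, the surplus on a half-edge labeled $s$ is $\rho(1+\tau_s(\omega))$, whatever the kind of the piece. The surpluses of linked half-edges therefore cancel, and pieces can be combined freely.

\subsection{Parity Gadget}

For a piece $P$, let $\rho(P)$ be its sign, and let $\Sigma(P)$ be the sum of the labels of its half-edges in the free abelian group $\mathbb F$ generated by all steps. Extend $\partial$ linearly to $\mathbb F$. Then $\partial\Sigma(P)=\chi(\Omega)$ for every piece. For a chain piece the sum telescopes, and for a triangle piece this follows from \eqref{eq:quad}. We need the following converse.

\begin{lemma}\label{lem:realize}
Let $s_1,\dots,s_q$ be steps and $\eps_1,\dots,\eps_q\in\{\pm1\}$ be signs with $\sum_i\eps_i\,\partial s_i=\chi(\Omega)$. Then one can compute, in time $q2^{O(R)}$, a multiset $\mathcal P$ of at most $q2^{O(R)}$ pieces such that $|\mathcal P|$ is odd and
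\begin{equation}\label{eq:realize}
\sum_{P\in\mathcal P}\rho(P)\,\Sigma(P)=\sum_i\eps_is_i\qquad\text{in }\mathbb F.
\end{equation}
\end{lemma}

\begin{proof}
Write $\xi\equiv\xi'$ if $\xi-\xi'$ is a signed sum of elements $\Sigma(P)$, and write $[A]$ for the step $(\emptyset,A)$. The chain with one step gives $[\Omega]\equiv0$. Comparing the chains $\emptyset\subseteq U\subseteq W\subseteq\Omega$ and $\emptyset\subseteq W\subseteq\Omega$ gives $(U,W)\equiv[W]-[U]$. In particular, $[\emptyset]\equiv0$. A triangle piece now gives
\begin{equation}\label{eq:rec}
[X]\equiv\sum_{i=0}^2\bigl([X_i\cup X_{i+1}]-[X_{i+1}]\bigr).
\end{equation}
Define a homomorphism $\psi:\Z^{\mathcal T}\to\mathbb F$ by
\[
\psi(\ee_{\{\omega\}})=[\{\omega\}],\qquad\psi(\ee_{\{\omega,\eta\}})=[\{\omega,\eta\}]-[\{\omega\}]-[\{\eta\}].
\]
We claim that $[X]\equiv\psi(\chi(X))$ for every $X\subseteq\Omega$. This is immediate for $|X|\le2$. For larger $X$, split $X$ into three nonempty parts, and apply \eqref{eq:rec}, induction on $|X|$, and \eqref{eq:quad}. Consequently,
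\[
\sum_i\eps_is_i\equiv\psi\Bigl(\sum_i\eps_i\,\partial s_i\Bigr)=\psi(\chi(\Omega))\equiv[\Omega]\equiv0 .
\]
Every piece is available with both signs, so this gives \eqref{eq:realize}. Each step of the induction uses $O(1)$ pieces and six smaller sets, which gives the bounds on size and time. Finally, applying $\partial$ to \eqref{eq:realize} yields $\sum_P\rho(P)=1$, so $|\mathcal P|$ is odd.
\end{proof}

Fix an edge $e=(x,y)\in E$. A \emph{unit step} is a step of the form $(A,A\cup\{\omega\})$ with $\omega\notin A$. A \emph{tag} for $e$ is a triple $(v,s,\eps)$, where $v\in\{x,y\}$, $s=(U,W)$ is a unit step, and $\eps\in\{\pm1\}$. Its \emph{actual step} $\hat s$ is $s$ if $v=x$, and is $(\pi_e^{-1}(U),\pi_e^{-1}(W))$ if $v=y$. A \emph{balanced list} for $e$ is a sequence of at most $4R^3$ tags $(v_i,s_i,\eps_i)$ such that
\[
\sum_i\eps_i\,\partial\hat s_i=\chi(\Omega).
\]
The \emph{Parity gadget} of a balanced list is built as follows.
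\begin{enumerate}
\item Take the pieces that Lemma~\ref{lem:realize} provides for the signed steps $\eps_i\hat s_i$. As long as a positive piece and a negative piece have unlinked half-edges with the same label, link two such half-edges.
\item Consider a half-edge that remains, with label $\hat s$, in a piece of sign $\eps$. By \eqref{eq:realize}, the list contains a tag with actual step $\hat s$ and sign $\eps$. Assign such a tag to the half-edge.
\item Add a mirror image of the structure. It consists of the same pieces with opposite signs, with the same pairs of half-edges linked.
\item Link each remaining half-edge to its mirror image. These links are called \emph{terminal}, and they inherit the tags. The middle edge $zp$ of a terminal link is a \emph{rung}.
\end{enumerate}
The \emph{inner side} of the gadget consists of the vertices created in the first stage and, from each terminal link, the two vertices closer to them. The other vertices are \emph{outer}. The two sides have the same odd size, and the only edges between them are the rungs. In a terminal link whose tag has sign $+1$, the vertex $z$ is inner and $p$ is outer. For sign $-1$ it is the other way around.

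Let $N$ be the maximum, over $e\in E$, of the total number of vertices in the gadgets of all balanced lists for $e$. There are $2^{O(R)}$ tags for $e$, so $N\le2^{O(R^4)}$.

\paragraph{Intuition.}
The inner side is odd, so a perfect matching of the gadget uses a rung. In this way the gadget demands that some step of its list be selected.

\subsection{Layers and Clusters}

Let $D$ be the least integer with $3^D\ge18NR\cdot3^K$. The instance $H$ has $R$ \emph{layers}. For each $\ell\in\{1,\dots,R\}$, each $e\in E$ and each balanced list for $e$, layer $\ell$ contains $3^{\ell D}$ copies of the gadget of this list, indexed by the words in $\{0,1,2\}^{\ell D}$. The union of the inner sides of these copies is a \emph{cluster}. For $0\le j\le\ell D$, a \emph{block of height $j$} in this cluster is the union of the inner sides whose indices have a given prefix of length $\ell D-j$. Every block has odd size. A block of height $j\ge1$ splits, according to the next letter, into three \emph{children} $Q_0,Q_1,Q_2$. Let $O$ be the set of all outer vertices of $H$.

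\paragraph{Cross edges.}
Consider a terminal link in layer $\ell$ with tag $(v,(U,W),\eps)$, and a terminal link in layer $\ell'$ with tag $(v,(U',W'),\eps)$. They may belong to different edges of $E$. If
\[
W\subseteq U'\qquad\text{and}\qquad\eps\cdot(\ell'-\ell)>0,
\]
we add a \emph{cross edge} between the vertex $p$ of the first link and the vertex $z$ of the second. In every terminal link the lists become
\[
z:\ a,\ \text{cross edges},\ p\qquad\qquad p:\ \text{cross edges},\ z,\ b .
\]
For both values of $\eps$, a cross edge joins an inner vertex to an outer vertex of an \emph{earlier} layer.

\paragraph{Filler edges.}
Every pair of vertices that is still non-adjacent is joined by a \emph{filler edge}. Each vertex ranks its filler edges after all its other edges, in the following order.
\begin{itemize}
\item An outer vertex ranks its filler edges into $O$ first, and then the rest.
\item An inner vertex ranks the filler edges inside its block of height $0$ first. Then, for $j=1,2,\dots$, if it lies in the child $Q_i$ of its block of height $j$, it ranks $Q_{i+1}$ and then $Q_{i-1}$. The filler edges that leave its cluster come last.
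\end{itemize}
This completes the construction. The instance is complete, and its number of vertices is even and at most $R|E|N3^{RD}\le|E|\cdot2^{O(R^5+RK)}$.

\paragraph{Intuition.}
The filler edges punish a cluster that has few exits, and so they push the matching to use rungs. The cross edges punish a matching that selects many steps of one chain of sets. Cross edges can also provide exits, but the layers grow so quickly that this helps only a few clusters.

\section{Correctness}\label{sec:correctness}

\subsection{Forward Direction}

Suppose that a labeling $\lambda$ satisfies all edges. We construct a perfect matching $M$ of $H$ together with a $1$-certificate. All weights in this subsection are taken with $k=1$.

\begin{lemma}\label{lem:piece}
Let $P$ be a piece of sign $\rho$, and let $\omega\in\Omega$. There is a matching that covers $P$ and uses exactly those half-edges whose labels $s$ have $\tau_s(\omega)=0$. Moreover, $\alpha$ and $\mathcal B$ can be chosen on $P$ so that \eqref{eq:cert} holds on every edge of $P$, and the surplus on every half-edge with label $s$ is $\rho(1+\tau_s(\omega))$.
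\end{lemma}

\begin{proof}
In a chain piece exactly one half-edge has $\tau_s(\omega)=0$. When it is used, the weight on a half-edge labeled $s$ is $-\rho\tau_s(\omega)$. So we take $\alpha=\rho$ and no triple.

Now consider a triangle piece. If $\omega\in X_i$, use $h_i$, $t_{i+1}t_{i-1}$ and $fg$. If $\omega\notin X$, put $i=0$ and use $h$, $t_0f$ and $t_1t_2$. The table lists the vertices with $\alpha=+1$; all others have $\alpha=-1$. It also states whether $\{t_0,t_1,t_2\}$ belongs to $\mathcal B$. The last column is read off from the preference lists.
\[
\begin{array}{c|c|c|c|c}
\rho&\text{label}&\alpha=+1&\text{triple in }\mathcal B&\text{surpluses on }h_i,\,h_{i-1},\,h_{i+1},\,h\\\hline
+1&\omega\in X_i&t_i,\ t_{i-1},\ g&\text{no}&1,\ 2,\ 0,\ 2\\
+1&\omega\notin X&f,\ g&\text{yes}&0,\ 0,\ 0,\ 1\\
-1&\omega\in X_i&f&\text{yes}&-1,\ -2,\ 0,\ -2\\
-1&\omega\notin X&t_0,\ t_2&\text{no}&0,\ 0,\ 0,\ -1
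\end{array}
\]
The values of $\tau$ on $h_i,h_{i-1},h_{i+1},h$ are $0,1,-1,1$ if $\omega\in X_i$, and $-1,-1,-1,0$ if $\omega\notin X$. So the surpluses are as claimed.

Condition \eqref{eq:cert} holds with equality on the matched edges, and we check that the same is true of the others. The two weights on $t_it_{i+1}$ sum to $0$ in every row. The two weights on $t_{i-1}t_i$ sum to $2$ in rows 1 and 4, and to $0$ in rows 2 and 3. In each case this equals the sum of the two values of $\alpha$, increased by $2$ if the triple is in $\mathcal B$. The one remaining edge is $t_0f$ in rows 1 and 3, and $fg$ in rows 2 and 4. Both of its surpluses are $0$.
\end{proof}

\paragraph{Construction of $M$.}
In every copy of a gadget for $e=(x,y)$, apply Lemma~\ref{lem:piece} to all pieces with $\omega=\lambda(x)$. Consider a link with label $s$, and call $\tau=\tau_s(\omega)$ its \emph{state}. If $\tau=0$, match $ua$, $zp$ and $bv$. Otherwise match $az$ and $pb$. Set
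\[
(\alpha(a),\alpha(z),\alpha(p),\alpha(b))=\begin{cases}(-1,+1,-1,+1)&\text{if }\tau\ge0,\\(+1,-1,+1,-1)&\text{if }\tau=-1.\end{cases}
\]
This defines a perfect matching $M$ of $H$, a function $\alpha$ and a family $\mathcal B$.

\begin{lemma}
The pair $(\alpha,\mathcal B)$ is a $1$-certificate for $M$.
\end{lemma}

\begin{proof}
Edges inside pieces are handled by Lemma~\ref{lem:piece}.

Consider a link in state $\tau$. On each of $az,zp,pb$, the two weights sum to $0$, and so do the two values of $\alpha$. For $\tau=1,0,-1$, the surplus of $a$ on $ua$ is $-2,-1,0$, and the surplus of $b$ on $bv$ is $2,1,0$. These cancel the surpluses $1+\tau$ of $u$ and $-(1+\tau)$ of $v$.

Next consider a cross edge $pz'$ between links with tags $(v,(U,W),\eps)$ and $(v,(U',W'),\eps)$, where $W\subseteq U'$. Since $\lambda$ satisfies every edge, a link with tag $(v,s,\eps)$ is in state $\tau_s(\lambda(v))$, whether $v\in V_1$ or $v\in V_2$. The surplus of $z'$ on the cross edge is $2$ if its link is in state $1$, and is $0$ otherwise. The surplus of $p$ is $0$ if $\lambda(v)\notin W$, and is $-2$ if $\lambda(v)\in W$. In the latter case $\lambda(v)\in U'$, so $z'$ has surplus $2$. Hence \eqref{eq:cert} holds.

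Finally, both weights on a filler edge are $-1$, so both surpluses are non-negative.
\end{proof}

By Lemma~\ref{lem:cert}, $M$ is popular.

\subsection{Reverse Direction}

Suppose that $M$ is a matching of $H$ with $\uf(M)<K$. Then $M$ is perfect, and there is no improving path of length $K$ or more. We show that the value of the \lc\ instance is at least $2^{-16}K^{-2}$.

\paragraph{Proof that many rungs are used.}
We use two facts about filler edges. First, every edge between two different blocks of height $0$ is a filler edge. Second, let $X$ be a block or the set $O$. Every vertex of $X$ prefers all other vertices of $X$ to any filler edge leaving $X$. So any two exits of $X$ that are matched by filler edges form a blocking edge, and such exits are linked in $X$.

\begin{lemma}\label{lem:tight}
If a block $Q$ of height $j\ge1$ has a unique exit $z$, and $z$ is matched by a filler edge, then $Q$ contains an improving path of length at least $j$ that starts at $z$.
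\end{lemma}

\begin{proof}
All exits of the three children are matched by filler edges, so the children are linked. Condition $(*)$ holds with $\Lambda=\emptyset$, because $z$ prefers all of $Q$ to its partner and the vertices of $Q_{i-1}$ prefer $Q_i$ to $Q_{i+1}$. Lemma~\ref{lem:descent} gives a child with a unique exit $z'$, and an improving path in $Q$ from $z$ to $M(z')$ that avoids this child. For $j=1$ this path suffices. For $j\ge2$, extend it by the edge $M(z')z'$ and by the path from $z'$ given by induction.
\end{proof}

\begin{lemma}\label{lem:exits}
Every cluster in layer $\ell$ has at least $3^{\ell D-K-1}$ exits.
\end{lemma}

\begin{proof}
Suppose the cluster has $t$ exits. It consists of $B=3^{\ell D-K}$ blocks of height $K$. By Lemma~\ref{lem:forest}, the edges of $M$ between these blocks form a forest. At least $B-t$ of the blocks contain no exit of the cluster. Each such block has odd degree in the forest, and this degree is not $1$ by Lemma~\ref{lem:tight}. Hence $3(B-t)\le2B$, that is, $t\ge B/3$.
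\end{proof}

Call a cluster \emph{idle} if $M$ contains no rung of its gadgets. Call an edge $e\in E$ \emph{good in layer $\ell$} if none of the clusters for $e$ in this layer is idle.

\begin{lemma}\label{lem:good}
In every layer, at least half of the edges of $E$ are good.
\end{lemma}

\begin{proof}
There are at most $R|E|N$ clusters in $H$. Apply Lemma~\ref{lem:forest} to the clusters and the set $O$, where $F$ consists of the filler edges of $M$ between these sets. It gives $|F|\le R|E|N$. So at most $2R|E|N$ exits of clusters are matched by filler edges.

An inner vertex of layer $\ell$ that is matched by a cross edge has its partner in an earlier layer. The earlier layers have at most $R|E|N3^{(\ell-1)D}$ vertices. Thus the idle clusters of layer $\ell$ have at most $3R|E|N3^{(\ell-1)D}$ exits in total. By Lemma~\ref{lem:exits}, the number of these clusters is at most $9R|E|N3^{K-D}\le|E|/2$.
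\end{proof}

\paragraph{Construction of the label lists.}
Let $v\in V_1\cup V_2$. A unit step $s$ is \emph{marked at $(v,\ell)$} if $M$ contains the rung of a terminal link in layer $\ell$ whose tag is $(v,s,+1)$ or $(v,s,-1)$. A linear order on $\Omega$ assigns to each label $\omega$ the unit step $(A,A\cup\{\omega\})$, where $A$ is the set of labels that precede $\omega$. Let $I(v,\ell)$ be the set of labels whose step is marked at $(v,\ell)$ with probability at least $1/4$ under a uniformly random order.

\begin{lemma}\label{lem:short}
For every $v$, we have $\frac1R\sum_{\ell=1}^R|I(v,\ell)|\le16K$.
\end{lemma}

\begin{proof}
Fix a linear order, and let $s_1,\dots,s_R$ be its steps in sequence. Fix also a sign $\eps$ and an integer $d$. Consider the pairs $(i,\ell)$ with $\ell-\eps i=d$ for which $M$ contains a rung with tag $(v,s_i,\eps)$ in layer $\ell$.

Suppose there are $K+1$ such pairs, and let $z_0p_0,\dots,z_Kp_K$ be corresponding rungs, in increasing order of $i$. For two consecutive pairs $(i,\ell)$ and $(i',\ell')$, the second set of $s_i$ is contained in the first set of $s_{i'}$, and $\eps(\ell'-\ell)=i'-i>0$. So every $p_{j-1}z_j$ is a cross edge. It is blocking, because both endpoints prefer cross edges to their rungs. This gives an improving path of length $K$, a contradiction.

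There are two signs, and $2R-1$ possible values of $d$ for each. Hence at most $4KR$ pairs $(i,\ell)$ have $s_i$ marked at $(v,\ell)$. Averaging over all orders gives $\frac14\sum_\ell|I(v,\ell)|\le4KR$.
\end{proof}

\paragraph{Proof that the lists are consistent.}
Labels outside the list can be expressed by unmarked steps, in the following sense.

\begin{lemma}\label{lem:span}
If $T\in\mathcal T$ and $T\not\subseteq I(v,\ell)$, then $\ee_T$ is a signed sum of at most $2R$ vectors $\partial s$, where each $s$ is a unit step that is not marked at $(v,\ell)$.
\end{lemma}

\begin{proof}
Pick $\omega\in T\setminus I(v,\ell)$, and write $s_A=(A,A\cup\{\omega\})$ for $A\subseteq\Omega\setminus\{\omega\}$. Then
\[
\partial s_A=\ee_{\{\omega\}}+\sum_{\eta\in A}\ee_{\{\omega,\eta\}}.
\]
Let $\eta\ne\omega$. We claim that for some $A\subseteq\Omega\setminus\{\omega,\eta\}$, neither $s_A$ nor $s_{A\cup\{\eta\}}$ is marked. Generate a random order by giving the labels independent uniform times in $[0,1]$. Condition on the time $t$ of $\omega$, and on the set $A$ of labels other than $\eta$ that precede $\omega$. The step of $\omega$ is then $s_{A\cup\{\eta\}}$ with probability $t$, and $s_A$ otherwise. If the claim failed, this step would be marked with probability at least $\int_0^1\min(t,1-t)\,dt=1/4$, contrary to $\omega\notin I(v,\ell)$.

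By the claim, every $\ee_{\{\omega,\eta\}}=\partial s_{A\cup\{\eta\}}-\partial s_A$ is expressed by two unmarked steps. Now take any unmarked $s_A$. Then $\ee_{\{\omega\}}=\partial s_A-\sum_{\eta\in A}\ee_{\{\omega,\eta\}}$ is expressed by at most $2R-1$ unmarked steps.
\end{proof}

\begin{lemma}\label{lem:consistent}
If $e=(x,y)$ is good in layer $\ell$, then $\pi_e(I(x,\ell))\cap I(y,\ell)\ne\emptyset$.
\end{lemma}

\begin{proof}
Put $J=I(y,\ell)$ and $X=\pi_e^{-1}(J)$, and suppose that $X$ is disjoint from $I(x,\ell)$. Define a linear map $\pi^*$ on $\Z^{\mathcal T}$ by $(\pi^*\xi)_T=\xi_{\pi_e(T)}$. It satisfies $\pi^*\chi(A)=\chi(\pi_e^{-1}(A))$ for every $A\subseteq\Omega$. In particular, $\pi^*\partial s=\partial\hat s$ for every tag $(y,s,\eps)$, and
\[
\chi(\Omega)=\chi(X)+\pi^*\bigl(\chi(\Omega)-\chi(J)\bigr)=\sum_{T\subseteq X}\ee_T+\sum_{T\not\subseteq J}\pi^*\ee_T .
\]
Apply Lemma~\ref{lem:span} at $(x,\ell)$ to the terms of the first sum, and at $(y,\ell)$ to the terms of the second. Each sum has at most $R^2$ terms, so we use at most $4R^3$ tags. We obtain a balanced list for $e$ in which no tag $(v,s,\eps)$ has $s$ marked at $(v,\ell)$. The cluster of this list in layer $\ell$ is idle, so $e$ is not good.
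\end{proof}

\paragraph{Conclusion of the reverse direction.}
Choose a layer $\ell$ uniformly at random. Independently for every $v$, choose a uniformly random label from $I(v,\ell)$, or an arbitrary label if this set is empty. Let $e=(x,y)$ be a uniformly random edge. By Lemma~\ref{lem:short} and Markov's inequality, each of $|I(x,\ell)|$ and $|I(y,\ell)|$ exceeds $128K$ with probability at most $1/8$. By Lemma~\ref{lem:good}, with probability at least $1/4$ neither of them does and $e$ is good. In that event, Lemma~\ref{lem:consistent} shows that $e$ is satisfied with probability at least $(128K)^{-2}$. So some labeling satisfies at least a $2^{-16}K^{-2}$ fraction of the edges. This proves Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from a formula of size $m$, and combine Lemma~\ref{lem:reduction} with Proposition~\ref{prop:lc} for $\delta=2^{-17}K^{-2}$. For constant $K$, the reduction takes polynomial time.

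Part (b) of the proposition gives $R\le2^{K^{c_0}}$ for an absolute constant $c_0\ge1$. For the choice $K=\lceil(\log\log m)^{1/(2c_0)}\rceil$ we have $R^5+RK=o(\log m)$. So the reduction still takes polynomial time, and $K\ge(\log\log n)^c$ for a suitable $c>0$ and all large $m$. This proves~(i).

For (ii), use part (a) with $K=\lceil\log m\rceil$. Then $R=(\log m)^{O(1)}$, and both the running time and $n$ are at most $2^{(\log m)^{O(1)}}$. Hence $K\ge(\log n)^c$ for a suitable $c>0$.
\end{proof}

\section{Reducing \textsc{3-SAT} to \luf}\label{sec:log}

We now prove Theorem~\ref{thm:log}. The argument relies only on Section~\ref{sec:prelims}. Let $\varphi$ be a $3$-CNF formula of size $m$, and let $D\ge1$ be an integer. We construct a complete instance $H$ with $O(3^DmD)$ vertices such that $\uf(H)\le2$ if $\varphi$ is satisfiable, and $\uf(H)\ge2D$ otherwise.

\subsection{Formula Gadget}

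A \emph{selector} consists of two \emph{hubs} $u$ and $v$, joined by internally disjoint paths called \emph{options}. Each option has the form
\[
u-a_1-a_2-a_3-z-p-b_3-b_2-b_1-v .
\]
The gadget $\Gamma$ is a sequence of selectors, arranged in $D+1$ \emph{rounds}. A round begins with a selector for each variable, whose two options are the two literals of this variable. It continues with a selector for each clause, whose options are the literals of this clause. We add two types of \emph{cross edges}.
\begin{enumerate}
\item Within a round, the vertex $z$ of each clause option is joined to the vertex $p$ of the variable option for the opposite literal.
\item The vertex $p$ of each clause option is joined to the vertex $z$ of every variable option in the next round.
\end{enumerate}
The hubs have arbitrary lists. Every other vertex ranks first its path neighbor in the direction of the nearer hub, then its cross edges if it has any, and last its other path neighbor. Note that $\Gamma$ has an even number of vertices, and this number is $O(mD)$.

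A perfect matching of a single selector \emph{chooses} exactly one option. It uses the edges $ua_1$, $a_2a_3$, $zp$, $b_3b_2$, $b_1v$ on this option, and the edges $a_1a_2$, $a_3z$, $pb_3$, $b_2b_1$ on all others.

\begin{lemma}\label{lem:gammaNo}
If $\varphi$ is unsatisfiable, then every perfect matching of $\Gamma$ has an improving path of length $2D+1$.
\end{lemma}

\begin{proof}
Each selector is bipartite with two sides of equal size. One side contains all its vertices $z$, and the other contains all its vertices $p$. The cross edges at a vertex $z$ lead to earlier selectors. So if all earlier selectors are matched internally, then the first side of the current selector is matched onto the second. By induction, every selector is matched internally.

In each round, the chosen variable options form an assignment, which falsifies some clause. The option chosen for this clause is a false literal, so a cross edge joins it to a chosen variable option. Cross edges of the second type connect these pairs of options across consecutive rounds. All these $2D+1$ cross edges are blocking, because $z$ and $p$ rank each other last.
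\end{proof}

\begin{lemma}\label{lem:gammaYes}
If $\varphi$ is satisfiable, then $\Gamma$ has a perfect matching with a $2$-certificate in which $\mathcal B=\emptyset$.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and choose a true literal in every selector. Put $\alpha=+1$ on the hubs, on $a_1$ and $b_1$ of unchosen options, on $z$ of chosen variable options, and on $p$ of chosen clause options. Put $\alpha=-1$ on the partners of these vertices, and $\alpha=0$ elsewhere.

The vertices $a_1,a_3,b_1,b_3$ of chosen options and $a_2,z,p,b_2$ of unchosen options have their first choices. No cross edge of the first type joins two chosen options. So a blocking edge either joins a hub to an unchosen option, or is a cross edge of the second type between chosen options. In both cases its endpoints have $\alpha=+1$, and \eqref{eq:cert} holds.

On any other non-matching edge, the weights sum to $-1$ or to $-4$. So \eqref{eq:cert} can fail only if a vertex with $\alpha=-1$ prefers another such vertex to its partner. The only vertices with $\alpha=-1$ that miss their first choices are $p$ of a chosen variable option and $z$ of a chosen clause option. The vertices they prefer are $b_3$ or $a_3$ of the same option, and vertices $z$ or $p$ of unchosen options. All of these have $\alpha=0$.
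\end{proof}

\subsection{Block Hierarchy}

In this section a \emph{block} is a complete instance of odd size with a distinguished \emph{root}. A block of height $0$ is a single vertex. A block $Q$ of height $j\ge1$ consists of three disjoint blocks $Q_0,Q_1,Q_2$ of height $j-1$, its \emph{children}, and a \emph{core} $\Lambda$ of even size. The core contains the root $r$ of $Q$, three vertices $d_0,d_1,d_2$, and five disjoint copies of $\Gamma$. Let $C$ be the vertex set of these five copies. The preference lists inside $Q$ are as follows.
\begin{itemize}
\item {\bf Vertex of $C$:} its list in $\Gamma$; then $r,d_0,d_1,d_2$; then the rest of $C$; then the children.
\item {\bf Vertex $r$:} $C$; then the rest of $Q$.
\item {\bf Vertex $d_i$:} $C$; then $Q_i$; then the rest of $Q$.
\item {\bf Vertex of $Q_i$:} its list in $Q_i$; then $Q_{i+1}$; then $d_i$; then the rest of $Q$.
\end{itemize}
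The instance $H$ consists of two blocks of height $D$, where every vertex appends the other block to the end of its list. It has $O(3^DmD)$ vertices. Every vertex of a block prefers the whole block to everything outside it. Hence every block is linked, with respect to any perfect matching.

\paragraph{Intuition.}
The intended matching pairs $d_i$ with the root of $Q_i$. An improving path cannot pass from $r$ into a child, because the vertices $d_i$ reject $r$. If $\varphi$ is unsatisfiable, two vertices of $C$ end up matched by an edge outside $\Gamma$, and this pair connects $r$ to $d_i$.

\subsection{Forward Direction}

Suppose that $\varphi$ is satisfiable. In every copy of $\Gamma$, take the matching and the function $\alpha$ of Lemma~\ref{lem:gammaYes}. In every block of positive height, match each $d_i$ to the root of $Q_i$. Match the roots of the two top blocks to each other. This gives a perfect matching $M$ in which the only exit of each block is its root. Put $\alpha=0$ outside the copies of $\Gamma$.

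Let $e\notin M$ be an edge that does not belong to a copy of $\Gamma$. We claim that $e$ is not blocking. No vertex of a copy prefers $e$ to its partner. A vertex $d_i$ prefers to its partner only vertices of $C$ and non-root vertices of $Q_i$, and none of them prefers $d_i$. So we may assume that $e$ joins two roots. If they lie in different top blocks, then one of them is matched inside its top block and rejects $e$. Otherwise, let $Q$ be the smallest block that contains both. An endpoint that is matched inside a child of $Q$ rejects $e$. In the remaining case, one endpoint is the root of some $Q_i$, and the other is $r$ or the root of $Q_{i-1}$. The root of $Q_i$ prefers $d_i$ to both. This proves the claim.

Thus the weights on $e$, taken with $k=2$, sum to $-4$ or to $-1$. In the second case, the endpoint that prefers $e$ lies outside the copies of $\Gamma$ and has $\alpha=0$. So \eqref{eq:cert} holds in both cases, and $\uf(M)\le2$ by Lemma~\ref{lem:cert}.

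\subsection{Reverse Direction}

Suppose that $\varphi$ is unsatisfiable, and assume for a contradiction that a matching $M$ of $H$ has $\uf(M)<2D$. Then $M$ is perfect.

\begin{lemma}\label{lem:core}
If a block $Q$ of positive height has a unique exit, then its core is linked.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gammaNo}, no copy of $\Gamma$ is perfectly matched by its own edges. Each copy has even size. So at least ten vertices of $C$ are not matched by an edge of their copy. At most one of them is matched outside $Q$, and at most four are matched to $r,d_0,d_1,d_2$. At most one is matched into each child. Indeed, two such vertices would form a blocking edge, and so would their partners, which gives an improving cycle. At least two vertices remain. Hence $M$ contains an edge $cc'$ with $c,c'\in C$ that does not belong to a copy of $\Gamma$.

Let $x$ and $x'$ be two exits of $\Lambda$. Every vertex of $\Lambda$ prefers $C$ to everything outside $\Lambda$, and every vertex of $C$ prefers all of $\Lambda$ to everything outside $\Lambda$. So if $x$ or $x'$ lies in $C$, then $xx'$ is blocking. Otherwise $x,x'\in\{r,d_0,d_1,d_2\}$, and $x-c-c'-x'$ is an improving path.
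\end{proof}

\begin{lemma}\label{lem:deep}
If a block $Q$ of height $j\ge1$ has a unique exit $z$, then $Q$ contains an improving path of length at least $j$ that starts at $z$.
\end{lemma}

\begin{proof}
The children are linked, and so is the core by Lemma~\ref{lem:core}. Condition $(*)$ holds, because $z$ prefers all of $Q$ to its partner and a vertex of $Q_{i-1}$ ranks $Q_i$ directly after $Q_{i-1}$. Lemma~\ref{lem:descent} gives a child with a unique exit $z'$, and an improving path in $Q$ from $z$ to $M(z')$ that avoids this child. If $j\ge2$, extend this path through $z'$ by induction.
\end{proof}

The two top blocks are odd and linked. By Lemma~\ref{lem:forest}, exactly one edge of $M$ joins them. Applying Lemma~\ref{lem:deep} at both of its endpoints gives an improving path of length at least $2D$. This contradicts Observation~\ref{obs:path}, so $\uf(H)\ge2D$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
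Take $D=\lceil(4/\eps)\log_3m\rceil$. Then $H$ is constructed in polynomial time. For large $m$,
\[
\log_3n\le D+\log_3(mD)+O(1)\le(1+\eps/2)D,
\]
so $2D\ge(2-\eps)\log_3n$. This proves the first statement. An algorithm with approximation ratio $(1-\eps)\log_3n$ would return a matching of factor less than $(2-\eps)\log_3n$ exactly when $\varphi$ is satisfiable. Since the factor of a matching is computable in polynomial time~\cite{RI}, the second statement follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy, \emph{Proof verification and the hardness of approximation problems}, J. ACM 45 (1998).

\bibitem{AS} S.~Arora and S.~Safra, \emph{Probabilistic checking of proofs: a new characterization of NP}, J. ACM 45 (1998).

\bibitem{AGH} P.~Austrin, V.~Guruswami and J.~H{\aa}stad, \emph{$(2+\eps)$-Sat is NP-hard}, SIAM J. Comput. 46 (2017).

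\bibitem{BHHKW} S.~Bhattacharya, M.~Hoefer, C.-C.~Huang, T.~Kavitha and L.~Wagner, \emph{Maintaining near-popular matchings}, ICALP 2015.

\bibitem{CK} \'A.~Cseh and T.~Kavitha, \emph{Popular matchings in complete graphs}, Algorithmica 83 (2021). arXiv:1807.01112.

\bibitem{Edm} J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards 69B (1965).

\bibitem{FK} Y.~Faenza and T.~Kavitha, \emph{Quasi-popular matchings, optimality, and extended formulations}, SODA 2020. arXiv:1904.05974.

\bibitem{FKPZ} Y.~Faenza, T.~Kavitha, V.~Powers and X.~Zhang, \emph{Popular matchings and limits to tractability}, SODA 2019. arXiv:1805.11473.

\bibitem{Gar} P.~G\"ardenfors, \emph{Match making: assignments based on bilateral preferences}, Behavioral Science 20 (1975).

\bibitem{GMSZ} S.~Gupta, P.~Misra, S.~Saurabh and M.~Zehavi, \emph{Popular matching in roommates setting is NP-hard}, ACM Trans. Comput. Theory 13 (2021). arXiv:1803.09370.

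\bibitem{HK} C.-C.~Huang and T.~Kavitha, \emph{Near-popular matchings in the roommates problem}, SIAM J. Discrete Math. 27 (2013).

\bibitem{Kav} T.~Kavitha, \emph{Popular roommates in simply exponential time}, FSTTCS 2019.

\bibitem{KMN} T.~Kavitha, J.~Mestre and M.~Nasre, \emph{Popular mixed matchings}, Theoret. Comput. Sci. 412 (2011).

\bibitem{KWY} K.~Kawarabayashi, H.~Wada and M.~Yoneda, \emph{A sub-$3^n$ upper bound on the number of stable matchings}, arXiv:2611.06604 (2026).

\bibitem{McC} R.~M.~McCutchen, \emph{The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences}, LATIN 2008.

\bibitem{MR} D.~Moshkovitz and R.~Raz, \emph{Two-query PCP with subconstant error}, J. ACM 57 (2010), Article~29.

\bibitem{Raz} R.~Raz, \emph{A parallel repetition theorem}, SIAM J. Comput. 27 (1998).

\bibitem{RI} S.~Ruangwises and T.~Itoh, \emph{Unpopularity factor in the marriage and roommates problems}, CSR 2019. arXiv:1803.09435.

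\end{thebibliography}

\end{document}
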